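# Returning Secretaries: Ratio 0.67 for Matchings and the Optimal Ratio for Matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the returning secretary problem, each of $n$ candidates appears $k$ times in random order. For weighted bipartite matching with $k=2$, we raise the competitive ratio from Hoefer and Wilhelmi's $0.5721-o(1)$ to $0.67$, for every $n$. We also improve their ratio for every $k\ge3$, and show that the optimal ratio is $1-\Theta(2^{-k})$. For matroids we determine the optimal ratio for every $k\ge2$. For $k=2$ it is $0.7679\ldots$, where the previous guarantee was $1/2$.

## 1. Introduction

Let $N$ be a set of $n$ candidates, with $n$ known. Each candidate appears $k\ge2$ times, and the $kn$ appearances come in uniformly random order. A candidate reveals its data at its first appearance. It can be accepted, irrevocably, until its last appearance. An algorithm has *ratio* $c$ if its expected value is at least $c\cdot\mathrm{OPT}$ on every instance.

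- In the **matching problem**, a candidate reveals nonnegative edge weights to a known set $V$ of offline vertices. Accepting it means committing to an edge to a free vertex.
- In the **matroid problem**, a candidate reveals a nonnegative weight, and the accepted set must be independent. Independence can be tested only among candidates already seen.

### Previous results

For a single choice and $k=2$, the optimal probability of choosing the best candidate tends to $0.767974\ldots$ (Garrod, Kubicki and Morayne [3]; Vardi [2]). General $k$ is studied in [4].

For $k=2$, Vardi gave ratio $1/2$ for matroids and $0.5625-o(1)$ for matching. Hoefer and Wilhelmi [1] improved the matching ratio and treated all $k$. To my knowledge, the bounds in the middle column below are the best previously known.

| Problem | Previous [1, 2] | This paper |
|---|---|---|
| Matching, $k=2$ | $0.5721-o(1)$; $0.5459$ for all $n$ | $0.67$ for all $n$ |
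| Matching, $k=3$ | $0.7667-o(1)$ | $0.8125$ for all $n$ |
| Matching, large $k$ | $1-(2-o(1))2^{-k}$ | $1-(1.182+o(1))2^{-k}$; the order $2^{-k}$ is optimal |
| Matroids, $k=2$ | $1/2$ | $0.7679\ldots$, optimal |
| Matroids, all $k$ | $1-2^{1-k}$ | $\gamma_k=1-O(\sqrt k\,4^{-k})$, optimal |

Without returns ($k=1$), the optimal ratio is $1/e$ for matching [9] and, by recent work, for matroids [6, 7].

### New results

**Theorem 1.** For the matching problem there is a polynomial-time algorithm whose ratio, for every $n$, is more than $0.67$ if $k=2$ and at least $1-\frac32\,2^{-k}$ if $k\ge3$. As $k\to\infty$, its ratio is at least $1-(1.182+o(1))2^{-k}$.

**Theorem 2.** For $n\ge6\cdot2^k$, no matching algorithm has ratio greater than $1-2^{-k}/58$.

Let $\gamma_k$ be the limiting success probability of the best threshold rule for a single choice, defined in Section 5.1. In particular, $\gamma_2=0.767974\ldots$.

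**Theorem 3.** For every $k\ge2$ there is an algorithm with ratio $\gamma_k$ on every matroid. It uses the weights only through comparisons. No algorithm has a larger ratio for all $n$, even in rank one.

We also show that $\gamma_k\ge1-2/\binom{2k}{k}$. With Theorem 2, this makes matching strictly harder than the matroid problem for every $k\ge10$, in contrast to $k=1$.

Two questions remain open. For matching with $k=2$, the optimal ratio is only known to lie between $0.67$ and $\gamma_2$. Also, the algorithm of Theorem 3 is not claimed to run in polynomial time. Proposition 11 gives ratio $3/4$ for matroids with $k=2$ in polynomial time.

### Sources of ideas

Keeping a tentative matching and finalizing an edge at a departure is familiar from matching with deadlines [10]. Our analysis bounds this rule by a line integral of the expected optimum of a random induced subgraph. The weighting used to estimate the integral is in the spirit of gain sharing [12].

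For matroids, we borrow from Huang [6] and Abdi et al. [7] the plan of prescribing the law of the accepted set and realizing it through a ratio of probabilities. Our target process is different, and the algorithm must also keep candidates available until the process selects them. Lemma 8 parallels the subspace invariant used for linear matroids [7, 8].

## 2. Continuous time

The algorithm draws $kn$ independent uniform points in $[0,1]$, sorts them, and uses them as time stamps. We may therefore assume that each candidate appears at $k$ independent uniform times.

A candidate *arrives* at the first of these times, *departs* at the last, and is *present* in between. It has arrived by time $t$ with probability
$$q(t)=1-(1-t)^k.$$
We write $S+e=S\cup\{e\}$, $S-e=S\setminus\{e\}$, $\bar x=1-x$ and $z^+=\max(z,0)$.

## 3. Matching: proof of Theorem 1

For $X\subseteq N$ and $R\subseteq V$, let $F(X,R)$ be the maximum weight of a matching between $X$ and $R$. Normalize $F(N,V)=1$. We use one classical fact.

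**Shapley's theorem [5].** The marginal contribution of a vertex to $F$ does not increase when another vertex is added on the same side. It does not decrease when a vertex is added on the opposite side.

Define the polynomial
$$G(x,y)=\mathbb E\,F(X,R),$$
where $X$ contains each candidate with probability $x$ and $R$ contains each offline vertex with probability $y$, all independently. Then
$$G_x=\sum_{e\in N}\mathbb E\,[F(X+e,R)-F(X-e,R)],$$
and similarly for $G_y$. The function $G$ vanishes on both axes, and Shapley's theorem gives $G_{xy}\ge0$.

**Algorithm.** Fix $\tau\in(0,1)$. Discard every candidate that departs before $\tau$. When a candidate $e$ departs after $\tau$, compute a maximum-weight matching between the present candidates, including $e$, and the free vertices. Break ties by a fixed rule that depends only on these two sets. If $e$ is matched, commit to its edge.

### 3.1 Reduction to a line integral

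For $t\ge\tau$, let $A_t$ be the present candidates and $V_t$ the free vertices. Let $X_t\supseteq A_t$ be all candidates that have arrived by $t$ and did not depart before $\tau$. Each candidate lies in $X_t$ independently with probability
$$x(t)=1-\tau^k-(1-t)^k.$$
A candidate present at time $\tau$ is still present at time $t$ with probability
$$y(t)=1-\frac{t^k-\tau^k-(t-\tau)^k}{x(\tau)}.$$
Let $\Gamma_\tau$ be the curve $(x(t),y(t))$ for $\tau\le t\le1$, and put $h=-y'/y$.

For a curve $\Gamma$ in the unit square along which $x$ increases and $y$ decreases, define
$$\Lambda(\Gamma)=G(\text{start})+\int_\Gamma G_x\,dx=G(\text{end})+\int_\Gamma G_y\,|dy|.$$
The *region* of $\Gamma$ is the set of points of the square lying coordinatewise below some point of $\Gamma$. Since $G$ vanishes on the axes, $\Lambda(\Gamma)$ is the integral of $G_{xy}$ over this region. So enlarging the region cannot decrease $\Lambda$.

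**Lemma 4.** The algorithm's expected value is at least $\Lambda(\Gamma_\tau)$.

*Proof.* Condition on $X_\tau$ and on all arrivals after $\tau$, including their times. The departure times remain independent.

A candidate that arrived at $s$ and is present at $t$ departs at rate
$$\frac{(k-1)(t-s)^{k-2}}{(1-s)^{k-1}-(t-s)^{k-1}}
=\frac{k-1}{(1-t)\sum_{j=0}^{k-2}\left(\frac{1-s}{t-s}\right)^j}.$$
This is nonincreasing in $s$. Under our conditioning, members of $X_\tau$ depart at rate $h(t)$, which is an average of these rates over $s\le\tau$. Hence every present candidate departs at rate at most $h(t)$.

A free vertex is taken only when its partner in the current optimal matching departs. So each free vertex $v$ is taken at a rate $r_v(t)\le h(t)$, and vertices are taken one at a time.

We claim that $V_t$ stochastically dominates a set containing each vertex independently with probability $y(t)$. Fix $t<1$ and an increasing function $f$ on $2^V$. For $\tau\le s\le t$, let $f_s(W)$ be the expectation of $f$ on a subset of $W$ that keeps each vertex independently with probability $y(t)/y(s)$. Then
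$$\partial_sf_s(W)=h(s)\sum_{v\in W}\bigl(f_s(W)-f_s(W-v)\bigr).$$
So $f_s(V_s)$ has drift
$$\sum_{v\in V_s}(h(s)-r_v(s))\bigl(f_s(V_s)-f_s(V_s-v)\bigr)\ge0.$$
Thus $\mathbb Ef(V_t)\ge f_\tau(V)$, which proves the claim.

Now consider the committed weight plus $F(A_t,V_t)$. It starts at $F(X_\tau,V)$ and ends at the algorithm's value. Departures leave it unchanged. The arrival of $e$ at time $t$ raises it by
$$F(A_{t-}+e,V_t)-F(A_{t-},V_t)\ \ge\ F(X_{t-}+e,V_t)-F(X_{t-},V_t).$$
This inequality holds by Shapley's theorem, which also shows that the right side is increasing in $V_t$. By the claim, replacing $V_t$ with an independent sample of density $y(t)$ can only lower its expectation.

Finally, remove the conditioning. Each $e$ arrives at time $t$ with density $x'(t)$, independently of the other candidates. Summing over $e$ gives an expected total increase of at least $\int_\tau^1G_x(x(t),y(t))\,x'(t)\,dt$. ∎

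### 3.2 An inequality for random induced subgraphs

Put
$$D=x+y-1,\qquad \theta=\frac{xy\bar x\bar y}{x\bar y+\bar xy},$$
with $\theta=0$ if the denominator vanishes. The next lemma says that $G_x+G_y$ can fall below $x+y$ only at the price of a larger $G$.

**Lemma 5.** For every $(x,y)\in[0,1]^2$ there is $\sigma\in[0,1]$ such that
$$G_x+G_y\ge x+y-D\sigma,\qquad G\ge xy+\theta\sigma.$$

*Proof.* Fix an optimal matching of the whole graph, with edges $e_iv_i$ of weights $w_i$, so that $\sum_i w_i=1$. For the random pair $(X,R)$, put $X_i=X-e_i$ and $R_i=R-v_i$. Define
$$u_i^0=F(X_i+e_i,R_i)-F(X_i,R_i),\qquad p_i^0=F(X_i,R_i+v_i)-F(X_i,R_i),$$
and truncate these to
$$u_i=\min(u_i^0,w_i),\qquad p_i=\min(p_i^0,w_i-u_i).$$
These variables are independent of whether $e_i\in X$ and whether $v_i\in R$. Let $U=\sum_i\mathbb Eu_i$, $P=\sum_i\mathbb Ep_i$ and $\sigma=U+P\in[0,1]$.

If $v_i\notin R$, the marginal contribution of $e_i$ is $u_i^0\ge u_i$. If $v_i\in R$, it is at least $u_i^0$ by Shapley's theorem, and at least $w_i-p_i^0$ by using the edge $e_iv_i$. It is therefore at least $w_i-p_i$.

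Likewise, the marginal contribution of $v_i$ is at least $p_i$ if $e_i\notin X$, and at least $w_i-u_i$ if $e_i\in X$. All other marginal contributions are nonnegative, so
$$G_x\ge\bar yU+y(1-P),\qquad G_y\ge\bar xP+x(1-U).$$
Adding these gives the first inequality.

Let $J=\{v_i\in R:e_i\notin X\}$. For $v_i\in J$ we have $F(X,R)-F(X,R-v_i)=p_i^0$. Submodularity in $R$ gives
$$F(X,R)\ \ge\ F(X,R\setminus J)+\sum_{v_i\in J}p_i\ \ge\sum_{i:\ e_i\in X,\ v_i\in R}w_i+\sum_{v_i\in J}p_i.$$
Taking expectations, $G-xy\ge\bar xyP$. Exchanging the two sides gives $G-xy\ge x\bar yU$. Multiply these by $x\bar y$ and $\bar xy$ respectively and add. This gives the second inequality. ∎

**Lemma 6.** Let $\Gamma=(x(s),y(s))$ be smooth, with $x'\ge0$ and $y'<0$. Suppose that $\beta=|y'|/(x'+|y'|)$ is nondecreasing. If $|\Gamma|$ denotes the area of the region of $\Gamma$, then
$$\Lambda(\Gamma)\ge|\Gamma|-\int\bigl(D\beta x'-\theta\beta'\bigr)^+\,ds.$$

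*Proof.* Let $\beta_0$ and $\beta_1$ be the first and last values of $\beta$. Since $\beta x'=(1-\beta)|y'|$, integrating $G\beta'$ by parts gives
$$\Lambda(\Gamma)=\beta_0G(\text{start})+(1-\beta_1)G(\text{end})+\int\bigl[(G_x+G_y)\beta x'+G\beta'\bigr]\,ds.$$
The same identity holds for the function $xy$ in place of $G$, with $|\Gamma|$ on the left. Subtract the two identities and apply Lemma 5. The boundary terms are nonnegative, and the integrand is at least $-\sigma(D\beta x'-\theta\beta')$ with $0\le\sigma\le1$. ∎

### 3.3 Two appearances

Take $\tau=1-1/\sqrt2$, and put $a=\tau^2=\frac32-\sqrt2=0.085786\ldots$. Then $y(t)=(1-t)/(1-\tau)$, so $\Gamma_\tau$ is the parabola
$$x=1-a-y^2/2,\qquad 0\le y\le1.$$
Its region has area $5/6-a>0.7475$. With parameter $s=1-y$ we have $x'=y$, $\beta=1/(1+y)$ and $D=y-y^2/2-a$. By Lemma 6, it remains to bound $\int_0^1I^+\,dy$, where
$$I=\frac{Dy(1+y)-\theta}{(1+y)^2}.$$

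Direct expansion gives
$$\theta=Dy(1-y)+\frac{y(1-y)^2\,Q}{x\bar y+\bar xy},$$
where
$$Q=2\bar x(1+y-\bar x)-y=2a(1-a)-(1-2a)y(1-y)+y^3-\frac{y^4}2.$$
In the variable $z=y-1/3$, this is
$$Q=c_0-c_1z+c_2z^2+\left(\frac{z^3}3-\frac{z^4}2\right),$$
with $c_0=0.00362\ldots$, $c_1=0.01688\ldots$ and $c_2=1.49509\ldots$.

- For $-1/3\le z\le0$, the bracket is at least $-z^2/6$, so $Q>0$.
- For $0\le z\le2/3$, the bracket is nonnegative. Since $c_1^2<4c_0(c_2-1.4)$, we get $Q\ge1.4z^2$.

For $y\ge1/2$ we also have $y/(1+y)^2\ge2/9$ and
$$x\bar y+\bar xy=\tfrac12+(2y-1)\left(\bar x-\tfrac12\right)<0.6.$$
Therefore
$$I\le\frac{2Dy^2}{(1+y)^2}-\mathbf 1_{\{y\ge1/2\}}\,\frac{14}{27}(1-y)^2\left(y-\tfrac13\right)^2.$$
For $y\ge1/2$ the right side is positive, because its first term exceeds $0.06$ and the subtracted term is below $0.01$. So $I^+$ obeys the same bound with $D^+$ in place of $D$.

The two integrals are
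$$\int_0^1\frac{2Dy^2}{(1+y)^2}\,dy=10\ln2-\frac{41}6-a(3-4\ln2)<0.0787,$$
$$\frac{14}{27}\int_{1/2}^1(1-y)^2\left(y-\tfrac13\right)^2dy=\frac{14}{27}\cdot\frac{17}{4320}>0.0020.$$
We have $D\ge-a$ everywhere and $D>0$ for $y\ge0.1$. So replacing $D$ by $D^+$ adds at most $2a\int_0^{0.1}y^2\,dy<0.0001$. Altogether,
$$\Lambda(\Gamma_\tau)>0.7475-0.0787-0.0001+0.0020=0.6707.$$
By Lemma 4, this proves Theorem 1 for $k=2$.

### 3.4 Three or more appearances

**Lemma 7.** For $0<\kappa\le0.15$, the part $\Gamma$ of the hyperbola $\bar x\bar y=\kappa^2$ in the unit square satisfies $\Lambda(\Gamma)\ge1-1.182\kappa$.

*Proof.* Write $\bar x=\kappa e^{-s}$ and $\bar y=\kappa e^s$ for $|s|\le L=\ln(1/\kappa)$, and put $c=2\cosh s$. Then
$$|\Gamma|=1-\kappa^2-2\kappa^2L,\qquad D=1-\kappa c,\qquad \beta x'=\kappa/c,\qquad \beta'=2/c^2.$$
Since $xy\ge D^+$ and $x\bar y+\bar xy\le\kappa c$, we have $\theta\ge D^+\kappa/c$. Also $D^+\kappa/c=\kappa/c-m$, where $m=\min(\kappa/c,\kappa^2)$. So the integral in Lemma 6 is at most
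$$\int_{\mathbb R}\left(\frac\kappa c-m\right)\left(1-\frac2{c^2}\right)ds\le\frac{3\pi}8\kappa+\kappa^2-\int_{\mathbb R}m\,ds.$$
Here we used $\int c^{-1}=\pi/2$, $\int2c^{-3}=\pi/8$ and $\int2c^{-2}=1$.

The function $\min(\kappa e^{-|s|},\kappa^2)$ has integral $2\kappa^2(L+1)$. It exceeds $m$ only where $c>1/\kappa$, which forces $e^{|s|}>(1-\kappa)/\kappa$. There the excess is at most $\kappa e^{-3|s|}$. Hence
$$\int_{\mathbb R} m\,ds\ge2\kappa^2(L+1)-\frac{2\kappa}3\left(\frac\kappa{1-\kappa}\right)^3.$$
Combining these estimates,
$$\Lambda(\Gamma)\ge1-\kappa\left[\frac{3\pi}8+\frac23\left(\frac\kappa{1-\kappa}\right)^3\right]\ge1-1.182\kappa.\qquad∎$$

Take $\tau=1/4$, and put
$$a=4^{-k},\qquad M=\max_{\tau\le t\le1}(1-t)^k(1-y(t)),\qquad \kappa^2=\frac M{1-a}.$$
Form a random subinstance by keeping each candidate with probability $1-a$. Its expected optimum is at least $1-a$, and its function $G$ averages to $G((1-a)x,y)$.

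After its first coordinate is divided by $1-a$, the curve $\Gamma_\tau$ satisfies $\bar x\bar y\le\kappa^2$. Its region therefore contains that of the hyperbola. If $\kappa\le0.15$, applying Lemma 7 to each subinstance and averaging gives
$$\Lambda(\Gamma_\tau)\ge(1-a)(1-1.182\kappa)\ge1-4^{-k}-1.182\sqrt M.$$

For $k=3$ we have $(1-t)^3(1-y(t))=\frac43(1-t)^3\,t\,(t-\frac14)$. This is log-concave with its maximum at $t=1/2$. So $M=1/48$ and $\kappa<0.15$, and the ratio exceeds $0.8137>1-\frac32\cdot2^{-3}$.

For $k\ge4$ we have $1-y(t)\le t^k/x(\tau)$. So $M\le4^{-k}/x(\tau)$, where $x(\tau)\ge174/256$. Thus $\kappa<0.15$, and the ratio is at least
$$1-2^{-k}\left(2^{-k}+\frac{1.182}{\sqrt{x(\tau)}}\right).$$
The bracket is below $1.497$, and it tends to $1.182$ as $k\to\infty$. This completes the proof of Theorem 1. ∎

## 4. Matching: proof of Theorem 2

Let $m=6\cdot2^k-1$, and choose $\ell$ uniformly from $\{0,\ldots,m\}$. Arrange $m+2$ offline vertices in two disjoint paths, drawn from left to right, with $\ell$ and $m-\ell$ edges.

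Each path edge is a candidate adjacent to its two endpoints. One more candidate is adjacent only to the leftmost vertex of the first path. Matching the rightmost vertex of either path is worth $1/2$, and matching any other vertex is worth $1$. Name the vertices and candidates uniformly at random. For larger $n$, add isolated candidates.

The optimal matching is unique and has value $m+1/2$. It sends every candidate on the first path to the right, and every candidate on the second path to the left. Every other matching loses at least $1/2$.

Call a path candidate *early* if all its appearances precede time $1/2$, and *late* if they all follow it. Each has probability $2^{-k}$. If a path contains a late candidate, its *tail* is the part to the right of its rightmost late candidate. Let $\mathcal E$ be the event that both paths contain a late candidate and some tail contains an early one.

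A given path has no late candidate with probability
$$\frac1{m+1}\sum_{j=0}^m(1-2^{-k})^j\le\frac16.$$
A path has a tail with no early candidate exactly when its rightmost early-or-late candidate exists and is late. Given $\ell$, this has probability at most $1/2$, independently for the two paths. Hence
$$\Pr[\mathcal E]\ge1-\frac26-\frac14=\frac5{12}.$$

On $\mathcal E$, exchange the two tails, keeping all names and appearance times. This map is an involution of $\mathcal E$. It preserves probability, because all choices of $\ell$ and of the names are equally likely.

The exchange changes only the right endpoints of two late candidates. So, for any fixed random seed, the algorithm behaves identically in the two outcomes up to time $1/2$. But some early candidate has changed paths, so its optimal edge has changed. The algorithm is therefore suboptimal in at least one of the two outcomes.

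The expected loss is at least $\frac12\cdot\frac12\cdot\frac5{12}=\frac5{48}$. Dividing by $\mathrm{OPT}<6\cdot2^k$ gives a relative loss greater than $2^{-k}/58$. ∎

## 5. Matroids: proof of Theorem 3

### 5.1 The single-choice process

Consider infinitely many candidates $1,2,\ldots$, in decreasing order of weight. The *leader* at time $t$ is the best candidate that has arrived. The *threshold rule* with parameter $\tau\in(0,1)$ accepts the first candidate that departs after $\tau$ while it is the leader. Let $W_k(\tau)$ be the probability that it accepts candidate 1, and put
$$\gamma_k=\sup_\tau W_k(\tau).$$
Section 5.4 shows that the supremum is attained.

By the standard description of records, new leaders arrive as a Poisson process of intensity $\lambda=q'/q$. For $t\ge\tau$ and $0\le j<k$, let $f_t(j)$ be the probability that nothing has been accepted and the leader has $j$ appearances left. The initial distribution $f_\tau$ is $\mathrm{Bin}(k,1-\tau)$ conditioned on being less than $k$.

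Put $\varphi(t)=\sum_jf_t(j)$, which is positive, and let $\delta$ be the point mass at $k-1$. Each remaining appearance occurs at rate $1/(1-t)$, so
$$f'=\lambda(\varphi\delta-f)+\mathcal Lf.$$
Here, with the convention $f(k)=0$,
$$(\mathcal Lf)(0)=0,\qquad(\mathcal Lf)(j)=\frac{(j+1)f(j+1)-jf(j)}{1-t}\quad(j\ge1).$$

Define the distribution $\pi_t=f_t/\varphi(t)$ and the acceptance rate $\eta(t)=\pi_t(1)/(1-t)$. Then $\varphi(\tau)=1$ and
$$\varphi'=-\eta\varphi,\qquad \pi'=\lambda(\delta-\pi)+\mathcal L\pi+\eta\pi.\tag{1}$$
An acceptance at time $t$ succeeds when no later leader arrives, which has probability $q(t)$. Thus
$$W_k(\tau)=\int_\tau^1q\,\eta\,\varphi\,dt.\tag{2}$$

### 5.2 An ideal process

Fix a matroid with rank function $r$, and break weight ties consistently. For an independent set $C$, write $r(U\mid C)=r(U\cup C)-|C|$.

For independent $C\subseteq S$, let $B(S,C)$ be the greedy basis of $S$ after contracting $C$. It consists of the elements $e\in S\setminus C$ that are not spanned by $C$ together with the elements of $S$ heavier than $e$. We use these standard properties:

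- $|B(S,C)|=r(S)-|C|$.
- If $C\subseteq S\subseteq S'$, then $B(S',C)\cap S\subseteq B(S,C)$.
- If $e\in S\setminus(C\cup B(S,C))$, then $B(S-e,C)=B(S,C)$.
- If $e\in B(S,C)$, then $B(S,C+e)=B(S,C)-e$.

Let $S_t$ be the set of candidates that have arrived by time $t$. The *ideal process* starts with $C_\tau=\emptyset$ and adds each element of $B(S_t,C_t)$ to $C_t$ at rate $\eta(t)$. It ignores departures, so it is not yet a legal algorithm.

**Lemma 8.** The ideal process has expected value at least $W_k(\tau)\cdot\mathrm{OPT}$.

*Proof.* Condition on all arrival times, and fix a set $U$. Adding $e\in B(S,C)$ to $C$ lowers $r(U\mid C)$ by one if $U\cup C$ spans $e$, and otherwise leaves it unchanged. Since $B(S,C)$ is independent after contracting $C$, at most $r(U\mid C)$ of its elements are spanned by $U\cup C$. Hence
$$\frac d{dt}\mathbb E\,r(U\mid C_t)\ge-\eta(t)\,\mathbb E\,r(U\mid C_t),$$
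and so $\mathbb E\,r(U\mid C_t)\ge\varphi(t)\,r(U)$.

Let $H$ be an initial segment of the decreasing weight order. Greedy gives $|B(S_t,C_t)\cap H|=r(S_t\cap H\mid C_t)$. For a fixed $t$, the set $U=S_t\cap H$ is determined by the arrival times, so the preceding bound applies to it. Removing the conditioning,
$$\mathbb E\,|B(S_t,C_t)\cap H|\ge\varphi(t)\,\mathbb E\,r(S_t\cap H)\ge\varphi(t)\,q(t)\,r(H).$$
Multiply by $\eta(t)$ and integrate. By (2), $\mathbb E|C_1\cap H|\ge W_k(\tau)\,r(H)$. Summing over the initial segments, with the differences of consecutive weights as coefficients, proves the lemma. ∎

Let $\mu_t(S,C)=\Pr[C_t=C\mid S_t=S]$ in the ideal process. Divide the forward equation of $(S_t,C_t)$ by $\Pr[S_t=S]=q^{|S|}(1-q)^{n-|S|}$. This gives
$$\begin{aligned}\mu'(S,C)={}&\lambda\sum_{e\in S\setminus C}\mu(S-e,C)-\bigl(\lambda|S|+\eta|B(S,C)|\bigr)\mu(S,C)\\&+\eta\sum_{e\in C:\ e\in B(S,C-e)}\mu(S,C-e),\end{aligned}\tag{3}$$
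with $\mu_\tau(S,C)=\mathbf 1_{\{C=\emptyset\}}$. In particular, $\mu_t(S,C)$ depends on the instance only through the matroid and the weight order restricted to $S$.

**Lemma 9.** If $g\in S\setminus C$, then $\mu_t(S,C)\le\mu_t(S-g,C)$.

*Proof.* Fix $g$, and put $\Delta(S,C)=\mu(S-g,C)-\mu(S,C)$. This is zero at time $\tau$.

We have $|B(S-g,C)|\le|B(S,C)|$. Also, for $e\in C$, membership in $B(S,C-e)$ implies membership in $B(S-g,C-e)$. Subtracting the two instances of (3) therefore gives
$$\begin{aligned}\Delta'(S,C)\ge{}&-\bigl(\lambda|S|+\eta|B(S,C)|\bigr)\Delta(S,C)\\&+\lambda\sum_{e\in S\setminus(C+g)}\Delta(S-e,C)+\eta\sum_{e\in C:\ e\in B(S,C-e)}\Delta(S,C-e).\end{aligned}$$
By induction on $|S|+|C|$, both sums are nonnegative. An integrating factor now gives $\Delta(S,C)\ge0$. ∎

### 5.3 Realizing the ideal process online

The algorithm maintains the arrived set $S$ and the accepted set $C$. It *marks* some future appearances of candidates. A mark refers to an appearance by its number (second, third, and so on), so it needs no knowledge of the future.

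1. Accept nothing before $\tau$. At time $\tau$, mark all remaining appearances of each element of $B(S_\tau,\emptyset)$.
2. When $e$ arrives at time $t>\tau$, add it to $S$. If $e\in B(S,C)$, choose a number $j$ as follows. With probability $\mu_t(S,C)/\mu_t(S-e,C)$, set $j=k-1$. Otherwise draw $j$ from $\pi_t$. Then mark a uniformly random $j$-subset of the $k-1$ remaining appearances of $e$.
3. When an element of the current set $B(S,C)$ makes its last marked appearance, accept it.

By Lemma 9, the ratio in step 2 is a probability (read $0/0$ as $0$). The accepted set stays independent, and every accepted candidate is present.

**Lemma 10.** Under this algorithm, $\Pr[C_t=C\mid S_t=S]=\mu_t(S,C)$ for all $t\in[\tau,1)$.

*Proof.* For $e\in B(S,C)$, let its *label* $\ell_e$ be the number of its marked appearances still to come. A uniformly random $j$-subset of $k-1$ independent uniform points consists of $j$ independent uniform points. So $(S,C,\ell)$ is a finite-state Markov process in which a label $j$ drops by one at rate $j/(1-t)$. A drop from label 1 is an acceptance.

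We prove the stronger statement
$$\Pr[C_t=C,\ \ell\mid S_t=S]=\mu_t(S,C)\prod_{e\in B(S,C)}\pi_t(\ell_e).\tag{4}$$
It holds at time $\tau$, by the description of $f_\tau$. It suffices to check that the right side solves the forward equation, normalized as in (3).

Write $B=B(S,C)$ and $\mu=\mu(S,C)$. Let $\Pi$ be the product in (4), and let $\Pi_e$ be this product without the factor for $e$. Substituting (4), the forward equation has the following terms.

- The normalization, together with the outflow due to arrivals, contributes $-\lambda|S|\mu\Pi$.
- The arrival of $e\in S\setminus(B\cup C)$ contributes $\lambda\mu(S-e,C)\Pi$.
- For the arrival of $e\in B$, the label of any displaced element sums out. The contribution is
$$\lambda\bigl[\mu\,\delta(\ell_e)+(\mu(S-e,C)-\mu)\,\pi(\ell_e)\bigr]\Pi_e=\lambda\mu(S-e,C)\Pi+\mu\lambda(\delta-\pi)(\ell_e)\Pi_e.$$
- The marked appearances of $e\in B$, including the outflow by acceptance, contribute $\mu(\mathcal L\pi)(\ell_e)\Pi_e$.
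- The acceptance of $e\in C$ with $e\in B(S,C-e)$ contributes $\eta\,\mu(S,C-e)\Pi$.

By (1) and (3), these terms add up to
$$\bigl(\mu'+\eta|B|\mu\bigr)\Pi+\mu\sum_{e\in B}(\pi'-\eta\pi)(\ell_e)\Pi_e=(\mu\Pi)'.$$
All rates are bounded on compact subintervals of $[\tau,1)$, so the forward equation has a unique solution. This proves (4). Summing over the labels proves the lemma. ∎

Letting $t\to1$, Lemmas 8 and 10 give ratio $W_k(\tau)$ for every matroid and every $\tau\in(0,1)$.

### 5.4 Optimality

First consider comparison-based rules for choosing the best of $n$ candidates. By a theorem of Garrod (see [4, Theorem 1]), there is an optimal rule of the following form, for some $i_n$. Once $i_n$ distinct candidates have arrived, accept the first candidate that departs as the leader.

With $i$ candidates seen, accepting the leader wins with probability $i/n$. Taking the next leader instead wins with probability $\frac in\sum_{j=i}^{n-1}\frac1j$. Hence $\liminf i_n/n\ge1/e$. Pass to a subsequence on which $i_n/n\to q(\tau^*)$, where $\tau^*\in(0,1]$. The time of the $i_n$-th arrival then converges in probability to $\tau^*$.

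For every $n$, the expected number of departures of leaders per unit time is at most
$$\sum_{j\ge1}kt^{k-1}(1-q(t))^{j-1}=\frac{kt^{k-1}}{q(t)}\le k.$$
So the optimal rule agrees with the rule with time threshold $\tau^*$ with probability $1-o(1)$. In particular $\tau^*<1$, since threshold 1 never succeeds.

The rule with threshold $\tau^*$ agrees with its infinite version whenever one of the $n$ candidates arrives before $\tau^*$. Hence the optimal success probability tends to $W_k(\tau^*)$ along the subsequence.

Numerical weights do not help, by the standard Ramsey argument (compare [11]). Fix $n$ and an algorithm in the original discrete model, and take weights from $\{K,K^2,\ldots\}$. For each $j\le n$ and each $j$-set of weights, there are finitely many histories in which exactly these weights have been seen. Index these histories using ranks in place of weights. Color the $j$-set by the algorithm's table of acceptance probabilities on them, rounded to a fine grid.

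Ramsey's theorem gives an infinite set of weights that is homogeneous for every $j\le n$. On distinct weights from this set, the algorithm is as close as we wish in total variation to a comparison-based rule. Its ratio there is at most its probability of choosing the best candidate, plus $1/K$.

Thus no algorithm has ratio above $W_k(\tau^*)$ for all $n$. Since we achieve every $W_k(\tau)$, it follows that $W_k(\tau^*)=\gamma_k$. For $k=2$ this is the limiting value $0.767974\ldots$ of [2, 3]. This proves Theorem 3. ∎

**The size of $\gamma_k$.** The threshold rule can fail in only two ways. Either candidate 1 departs before $\tau$, or some candidate $j\ge2$ departs before any better candidate arrives. For a given $j$, the latter has probability
$$\binom{jk}{k}^{-1}\le\left(\frac2j\right)^k\binom{2k}{k}^{-1}.$$
Summing over $j$ and letting $\tau\to0$ gives $\gamma_k\ge1-2/\binom{2k}{k}$ for $k\ge3$. The bound also holds for $k=2$, since $\gamma_2>2/3$. For $k\ge10$ we have $\binom{2k}{k}>116\cdot2^k$, so $\gamma_k$ exceeds the upper bound for matching in Theorem 2.

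### 5.5 A polynomial-time alternative

**Proposition 11.** For $k=2$, the matroid problem has a polynomial-time algorithm with ratio $3/4$.

*Proof.* Take $\tau=1/4$, and use $X_t$, $x$, $y$ and $h$ from Section 3.1. After time $\tau$, accept a departing candidate exactly when it lies in $B=B(X_t,C)$. A rejected candidate never re-enters $B$, so all members of $B$ are present.

Fix an initial segment $H$ of the weight order, and put
$$g=|H\cap(C\cup B)|,\qquad d=r(H\mid C)-r(H\cap X_t\mid C).$$
We condition only on the history of $X_t$ and of its members' departures. Only two kinds of event change $(g,d)$.

- An element of $H$ not spanned by $(H\cap X_t)\cup C$ arrives. This changes $(g,d)$ by $(1,-1)$. There are at least $d$ such elements, and each arrives at rate $x'/\bar x$.
- An element of $B\setminus H$ spanned by $H\cup C$ is accepted. This changes $(g,d)$ by $(0,-1)$. There are at most $d$ such elements, because $B\setminus H$ is independent after contracting $(H\cap X_t)\cup C$. Each departs at rate $h$.

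Define
$$\psi(t)=\frac1{y(t)\,\bar x(t)}\int_t^1y\,x'\,ds\in[0,1].$$
Then $\psi'=h\psi-(1-\psi)x'/\bar x$, so $g+\psi d$ has nonnegative drift.

At time $\tau$ we have $g+d=r(H)$ and $\mathbb Eg\ge x(\tau)r(H)$. As $t\to1$, we have $\psi\to0$ and $B$ becomes empty. So the final accepted set satisfies
$$\mathbb E|C\cap H|\ge r(H)\left(x(\tau)+\int_\tau^1y\,x'\,dt\right)=r(H)\left(2\tau(1-\tau)+\tfrac23(1-\tau)^2\right)=\tfrac34\,r(H).$$
Sum over the initial segments as in Lemma 8. ∎
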